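\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Spec}
\DeclareMathOperator{\Quot}{Quot}
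\DeclareMathOperator{\length}{length}

\begin{document}
\title[Universality for models of $\Z/p^n\Z$]{Universality and undecidability for models of $\Z/p^n\Z$ over a d.v.r. of unequal characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finite flat models of $\Z/p\Z$ and $\Z/p^2\Z$ over a discrete
valuation ring are known explicitly. We show that the same problem for
$\Z/p^n\Z$ contains every system of polynomial equations. Let $X$ be any
affine variety over a perfect field of characteristic $p$. We construct
an integer $n$ and a discrete valuation ring of unequal characteristic
over which the models of $\Z/p^n\Z$ with certain prescribed composition
factors form an open subset of the moduli space of all models,
isomorphic up to perfection to $X\times\A^d$. For the residue field
$\F_p(\tau)$ we prove that no algorithm decides whether a model with
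prescribed composition factors exists. Both results hold for every
prime $p$.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

\textsc{Notation and Conventions.}
We fix a prime $p$, possibly $2$, and a field $k$ of characteristic $p$.
We also fix a Cohen ring $C$ of $k$ and a lift $\ph:C\to C$ of Frobenius.
Thus $C=W(k)$ when $k$ is perfect. The letter $R$ stands for a complete
discrete valuation ring (d.v.r.) $C[u]/(E)$, where $E$ is an Eisenstein
polynomial of degree $e$. Its fraction field is $K$, and $\pi$ is the
class of $u$. Group schemes are commutative unless the contrary is clear.
A \emph{model} of a finite $K$-group scheme is a finite flat $R$-group
scheme with that generic fiber, taken up to isomorphism. A \emph{model
map} is a homomorphism which becomes an isomorphism over $K$. The
perfection of a $k$-scheme $X$ is written $X^{\mathrm{perf}}$.

\bigskip

Cartier duality identifies the models of $(\Z/p^n\Z)_K$ with the models
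of $\mu_{p^n,K}$, and hence with the Hopf orders in the group algebra of
a cyclic group of order $p^n$. One wants to know them in order to
describe how cyclic covers degenerate from characteristic $0$ to
characteristic $p$.

The case $n=1$ is contained in the work of Tate and Oort (\cite{TO}). The
models of $\mu_{p,K}$ are the group schemes
$$
G_{\pi^l,1}=\Sp\Big(R[T]\Big/\frac{(1+\pi^lT)^p-1}{\pi^{pl}}\Big),
\qquad 0\le l\le \frac{e}{p-1}.
$$
Let $G$ be a model of $(\Z/p^n\Z)_K$, and let $G_i$ be the closure in $G$
of the subgroup of order $p^i$. Then $G_i/G_{i-1}$ is the Cartier dual of
$G_{\pi^{l_i},1}$ for a unique $l_i$. We call $l=(l_1,\dots,l_n)$ the
\emph{type} of $G$, and also of its dual. A classification has to say
which types occur and to describe the models of each type.

For $n=2$ this was achieved, under various hypotheses, by Greither
(\cite{Gr}), Byott (\cite{By}), Underwood (\cite{Un}) and Tossici
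(\cite{To1}, \cite{To2}). In \cite{To1}, where $p>2$ and $R$ contains the
$p^2$-th roots of unity, the types which occur are given by linear
inequalities. The models of one such type form a coset of an ideal in a
quotient of $R$, so they depend on free parameters. For general $n$,
families of models were constructed by Larson (\cite{Lar}) and by Childs
and Underwood (\cite{CU}), and Koch (\cite{Ko}) approached the problem
through Breuil--Kisin modules. M\'ezard, Romagny and Tossici (\cite{MRT})
showed that, for perfect $k$, the models correspond to triangular
matrices subject to certain congruences. They studied these congruences
in detail for $n\le 3$. The nature of their set of solutions for larger
$n$ was left open.

We prove that this set can be an arbitrary variety, up to a factor which
is an affine space. So a description by free parameters does not exist
for general $n$.

The paper is arranged as follows. In \S\ref{sec:lattices} we recall how
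models are described by lattices. For perfect $k$ we also introduce the
moduli space $\sM_n(R)$ of all models of $(\Z/p^n\Z)_K$, which is the
perfection of a projective $k$-scheme. In \S\ref{sec:modules} we encode a
variety in the quotients of a $k[[u]]$-module with Frobenius. In
\S\ref{sec:main} we transfer this module to a cyclic group and obtain the
main result.

\begin{thmintro}[\ref{thm:main}]
Let $X$ be a nonempty affine $k$-scheme of finite type. There are
integers $n$ and $d$, a ring $R=C[u]/(E)$ and a type $l$ with the
following properties.
\begin{itemize}
\item[a)] The models of $(\Z/p^n\Z)_K$ of type $l$ are in bijection with
$X(k)\times k^d$. In particular one exists if and only if $X$ has a
rational point.
\item[b)] If $k$ is perfect, the models of type $l$ form an open
subscheme of $\sM_n(R)$, isomorphic to $(X\times\A^d)^{\mathrm{perf}}$.
\end{itemize}
\end{thmintro}

Up to perfection, therefore, every singularity type and every stable
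birational type occurs in the spaces $\sM_n(R)$. Over finite residue
fields, the number of Hopf orders of a given type need not be a
polynomial in the size of the field (see \ref{cor:murphy}).

Part a) allows imperfect residue fields, and its proof is effective. In
\S\ref{sec:undec} we combine it with the negative solution of Hilbert's
tenth problem for $\F_p(\tau)$.

\begin{thmintro}[\ref{thm:undec}]
Let $k=\F_p(\tau)$. No algorithm decides, given an Eisenstein polynomial
$E\in\Z[\tau]_{(p)}[u]$ and a sequence $l=(l_1,\dots,l_n)$, whether
$(\Z/p^n\Z)_K$ has a model of type $l$ over $C[u]/(E)$.
\end{thmintro}

In these two theorems the ring $R$ depends on the equations to be
encoded. We do not know whether it can be chosen to contain the $p^n$-th
roots of unity. In \S\ref{sec:torsors} we prove a variant which holds
over \emph{every} sufficiently ramified $R$ with perfect residue field,
cyclotomic rings included. It concerns the models to which a given
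$\Z/p^n\Z$-torsor extends.

Universality theorems for moduli spaces go back to Mn\"ev (\cite{Mn}) and
Vakil (\cite{Va}). The idea of writing equations as rank conditions on a
module, which we adapt in \S\ref{sec:modules}, comes from the
representation theory of algebras; see Huisgen-Zimmermann (\cite{HZ}) and
Reineke (\cite{Re}). Moduli of finite flat models were introduced by
Kisin (\cite{Ki2}), and were studied for constant groups killed by $p$ by
Imai (\cite{Im}) and Caruso (\cite{Ca}). In our situation the Galois
module is constant and cyclic, so there is no freedom in its choice. The
two steps which overcome this are \ref{prop:realization} and
\ref{lem:eisenstein}.

\section{Models and lattices}\label{sec:lattices}

\subsection{Lattices}
Put $\fS=C[[u]]$, $\fS_n=\fS/p^n\fS$ and $\cO_n=\fS_n[1/u]$. We extend
$\ph$ to these rings by $\ph(u)=u^p$. It is flat.

A \emph{lattice} is a finitely generated $\fS_n$-submodule
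$M\subset\cO_n$ with $M[1/u]=\cO_n$. We filter it by
$M[i]=M\cap p^{i-1}\cO_n$. Inside $p^{i-1}\cO_n/p^i\cO_n=k((u))$ we have
$$
M[i]/M[i+1]=u^{l_i(M)}k[[u]],\qquad 1\le i\le n,
$$
and we call $(l_i(M))_i$ the \emph{type} of $M$. Multiplication by $p$
shows that $l_1(M)\ge\dots\ge l_n(M)$. If $M'\subset M$ are lattices,
then $M[i]/M'[i]$ is the image of $M[i]$ in $M/M'$, and
\begin{equation}\label{eq:length}
\length(M[i]/M'[i])=\sum_{j\ge i}\big(l_j(M')-l_j(M)\big).
\end{equation}

By flatness, $\ph^*M=M\otimes_{\fS,\ph}\fS$ is the lattice generated by
$\ph(M)$, and $l_i(\ph^*M)=p\,l_i(M)$. The dual of $M$ is the lattice
$$
M^\vee=\{x\in\cO_n\mid xM\subset\fS_n\}=\Hom(M,\fS_n).
$$
It is also the orthogonal of $M$ for the \emph{residue pairing}, which
sends $(x,y)$ to the coefficient of $u^{-1}$ in $xy$.

\begin{lem}\label{lem:dual}
The map $M\mapsto M^\vee$ is an involution which reverses inclusions.
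Moreover $(\ph^*M)^\vee=\ph^*(M^\vee)$ and $l_i(M^\vee)=-l_{n+1-i}(M)$.
\end{lem}
\begin{proof}
The ring $\fS_n$ is Gorenstein of dimension one. So $\Hom(-,\fS_n)$ is an
exact duality on finitely generated modules without $u$-torsion. It
commutes with the flat base change $\ph$. Finally
$M^\vee[i]=\Hom(M/M[n+2-i],\fS_n)$, so the $i$-th graded piece of
$M^\vee$ is dual to the $(n+1-i)$-th graded piece of $M$.
\end{proof}

\subsection{The lattice of a model}
The following terminology is that of \cite{MRT}.

\begin{defn}
A \emph{$\mu$-lattice} is a lattice $M$ with $EM\subset\ph^*M\subset M$.
\end{defn}

A $\mu$-lattice is contained in $\fS_n$, because $\ph$ multiplies the
order of a pole by $p$. Its type satisfies $0\le l_i\le e/(p-1)$. By
\eqref{eq:length} it therefore contains $u^{ne}\fS_n$.

A \emph{Breuil module} is a finitely generated $\fS$-module $M$, killed
by a power of $p$ and without $u$-torsion, together with linear maps
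$M\to\ph^*M$ and $\ph^*M\to M$ whose two composites are multiplication by
$E$. It is \emph{nilpotent} if the first map is nilpotent modulo $(p,u)$,
or equivalently modulo $u$. We shall use the following theorem of Lau
(\cite[Theorem 10.7]{Lau}): for any $k$ and any $p$, the category of
connected finite flat $R$-group schemes of $p$-power order is equivalent
to the category of nilpotent Breuil modules. The equivalence is
covariant. It sends $\mu_{p^n}$ to $\fS_n$, with the maps $E$ and $1$.

\begin{prop}\label{prop:lattices}
There is a bijection between the connected models of $\mu_{p^n,K}$ and
the $\mu$-lattices with $l_i<e/(p-1)$ for all $i$. If $k$ is perfect,
there is a bijection between all models of $\mu_{p^n,K}$ and all
$\mu$-lattices. In both cases types are preserved, and a model map
$H\to H'$ exists if and only if the lattice of $H$ is contained in that
of $H'$.
\end{prop}
\begin{proof}
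For perfect $k$ this is \cite[\S2.1 and \S2.3]{MRT}. It rests on the
classification of Kisin (\cite{Ki1}) and on its extension to $p=2$. We
deduce the connected case from Lau's theorem.

Both categories in that theorem have kernels and cokernels. For group
schemes they are the closure of the generic kernel and the quotient by
the closure of the generic image. For modules they are the usual kernel
and the usual cokernel modulo its $u$-torsion. Hence the morphisms which
are both monic and epic are the model maps on one side. On the other side
they are the maps which become bijective after inverting $u$.

Every model $H$ of $\mu_{p^n,K}$ has a model map to $\mu_{p^n}$, dual to
the map $\Z/p^n\Z\to H^\vee$ given by a generator of $H^\vee(R)$. So the
connected models correspond to the nilpotent Breuil modules which are
isomorphic to $\mu$-lattices. A morphism between two $\mu$-lattices is
multiplication by an element of $\cO_n^{\ph=1}=\Z/p^n\Z$. Thus isomorphic
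$\mu$-lattices are equal, and model maps correspond to inclusions.

On the $i$-th graded piece, the map $M\to\ph^*M$ is multiplication by
$u^{e-(p-1)l_i}$. This gives the condition for nilpotence. The submodule
$M[i]$ is the kernel of $p^{n+1-i}$, so the equivalence respects the
filtrations and their graded pieces. For $n=1$ the groups $G_{\pi^l,1}$
form a chain under model maps (\cite[\S1]{To1}), and the lattices
$u^lk[[u]]$ form a chain under inclusion. They must therefore correspond
term by term, and types are preserved.
\end{proof}

Note that a model of $\mu_{p^n,K}$ is connected exactly when its type
satisfies $l_i<e/(p-1)$ for all $i$.

\subsection{The moduli space}\label{sec:moduli}
Suppose that $k$ is perfect, and take $c\ge ne$. The $W(k)$-submodules of
$u^{-c}\fS_n/u^c\fS_n$ are the points of a bounded part of the Witt
vector affine Grassmannian of $\mathrm{GL}_{2c}$. This is the perfection
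of a projective $k$-scheme (\cite{Zh}, \cite{BS}). Inclusion between two
families of lattices is a closed condition. So the conditions
$uM\subset M$ and $EM\subset\ph^*M\subset M$ define a closed perfect
subscheme $\sM_n(R)$, which does not depend on $c$. By
\ref{prop:lattices} and Cartier duality, its points in a perfect
extension $k'$ of $k$ are the models of $\Z/p^n\Z$ over
$R\otimes_{W(k)}W(k')$.

We use two standard properties of the affine Grassmannian. The index of a
lattice is locally constant. If $pM_2\subset M_1\subset M_2$, the
$W(k)$-modules of a given index between $M_1$ and $M_2$ form the
perfection of an ordinary Grassmannian of $M_2/M_1$.

\section{Some modules with Frobenius}\label{sec:modules}

An \emph{$F$-module} is a $k[[u]]$-module with an additive map $F$ such
that $F(ax)=a^pF(x)$ for $a\in k[[u]]$. In this section submodules and
quotients are taken in the category of $F$-modules. Subsets of
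Grassmannians are given their reduced structure. For a $k$-vector space
$V$ we put $V^{(j)}=V\otimes_{k,\,a\mapsto a^{p^j}}k$, and we write
$v^{(j)}=v\otimes1$. The same notation is used for linear maps.

We fix an affine $k$-scheme $X$ of finite type and of positive dimension.

\subsection{Equations as rank conditions}

\begin{lem}\label{lem:equations}
There are an integer $s\ge1$, finite-dimensional $k$-vector spaces $Y$
and $Z$ of dimension at least $2$, linear maps $\gamma_i:Y\to Z^{(i)}$
for $0\le i\le s$ with $\gamma_0$ surjective, a nonzero linear form $\nu$
on $Z$, and a closed immersion of $X$ in the affine space $Y$, with the
following property. A point $y$ of $Y$ with values in a field lies in $X$
if and only if
\begin{equation}\label{eq:rank}
\nu(\gamma_0(y))=1\quad\text{and}\quad
\gamma_i(y)\text{ is a multiple of }\gamma_0(y)^{(i)}
\text{ for }1\le i\le s.
\end{equation}
\end{lem}
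\begin{proof}
Choose generators $\xi_2,\dots,\xi_s$ of $k[X]$ whose relations are
generated in degree at most $\delta$, with $\delta\ge1$. Put
$\omega_0=\omega_1=1$ and $\omega_i=\xi_i^{p^i}$ for $i\ge2$. Let
$V_0\subset k[X]$ be spanned by the $g^{p^j}$, where $0\le j\le s$ and
$g$ is a monomial of degree at most $\delta$ in the $\xi_i$. Let
$V\supset V_0$ be spanned by the $t^{p^i}\omega_i$, where $t\in V_0$ and
$0\le i\le s$.

Take $Y=V^*$ and $Z=V_0^*$. Let $\nu$ be evaluation at $1$, and let
$\gamma_i$ be the transpose of $t^{(i)}\mapsto t^{p^i}\omega_i$. Embed
$X$ in $Y$ by evaluation of functions. Then \eqref{eq:rank} says that
$$
y(1)=1,\qquad y(t^{p^i}\omega_i)=y(t)^{p^i}y(\omega_i)
\quad\text{for }t\in V_0,\ 1\le i\le s.
$$
The points of $X$ satisfy these equations.

Conversely let $y$ be a solution. The case $i=1$ gives
$y(g^{p^j})=y(g)^{p^j}$ for $g$ and $j$ as above. If $\deg g<\delta$ and
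$i\ge2$, the equation with $t=g$ now reads
$y(g\xi_i)^{p^i}=(y(g)y(\xi_i))^{p^i}$. Hence $y(g\xi_i)=y(g)y(\xi_i)$.
So the $y(\xi_i)$ satisfy the relations of $k[X]$ and define a point of
$X$. Evaluation at this point agrees with $y$ on $V_0$, which contains
the $\omega_i$. By the equations it agrees with $y$ on $V$.
\end{proof}

\subsection{A module of finite length}
With the data of \ref{lem:equations}, put
$$
P=T\oplus S,\qquad T=\bigoplus_{j=0}^{s+3}Y^{(j)},\qquad
S=Y^{(s+3)}\oplus Y^{(s+2)}\oplus Z^{(s)}.
$$
We let $F$ and $u$ vanish on $S$. On $T$ we define
\begin{align*}
F(w_0,\dots,w_{s+3})&=(0,w_0^{(1)},\dots,w_{s+2}^{(1)})\in T,\\
u(w_0,\dots,w_{s+3})&=\Big(w_{s+3},\ w_{s+2},\
\sum_{j=0}^s\gamma_{s-j}^{(j)}(w_j)\Big)\in S.
\end{align*}
Since $u^2=0$ and $Fu=0$, this makes $P$ an $F$-module.

Each of the $s+7$ summands of $P$ carries a nonzero linear form, obtained
by twisting $\nu\gamma_0$ or $\nu$. Let $T'\subset T$ and $S'\subset S$
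be the sums of the kernels of these forms. Put $P'=T'\oplus S'$ and
$$
N=\dim P'\ge2.
$$
The linear forms identify the vector space $P/P'$ with $k^{s+7}$. Let
$\cU$ be the variety of submodules $J\subset P$ such that $P=J\oplus P'$
as vector spaces.

\begin{lem}\label{lem:U}
There is an isomorphism $X_{\mathrm{red}}\times S'\simeq\cU$, which sends
$(y,\sigma)$ to the submodule generated by $(y,0,\dots,0)+\sigma$. A
submodule $J$ belongs to $\cU$ if and only if its intersections with the
submodules
\begin{equation}\label{eq:flag}
P\supset T'\oplus S\supset S\supset S'
\end{equation}
have dimensions $s+7$, $3$, $3$ and $0$.
\end{lem}
\begin{proof}
We work over an arbitrary extension field of $k$. Let $J\in\cU$, and let
$w$ be the element of $J$ which lifts the first basis vector of $P/P'$.
Then
$$
w=(y,w_1,\dots,w_{s+3})+\sigma,\qquad \nu\gamma_0(y)=1,\quad
(0,w_1,\dots,w_{s+3})\in T',\quad\sigma\in S'.
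$$
The elements $h_j=uF^jw$ lie in $J\cap S$. We have
\begin{align*}
h_{s+3}&=(y^{(s+3)},0,0),&
h_{s+2}&=(w_1^{(s+2)},y^{(s+2)},0),\\
h_{s+1}&=(w_2^{(s+1)},w_1^{(s+1)},0),&
h_s&=(w_3^{(s)},w_2^{(s)},\gamma_0(y)^{(s)}),
\end{align*}
and $h_j=(w_{s+3-j}^{(j)},w_{s+2-j}^{(j)},*)$ for $j<s$. The vectors
\begin{equation}\label{eq:basis}
w,\ Fw,\ \dots,\ F^{s+3}w,\ h_{s+3},\ h_{s+2},\ h_s
\end{equation}
lift the standard basis of $P/P'$, so they form a basis of $J$.

As $h_{s+1}\in J\cap S'=0$, we get $w_1=w_2=0$. For $j<s$ the vector
$h_j$ is congruent modulo $S'$ to a multiple of $h_s$, so it equals that
multiple. The second components give $w_3=\dots=w_{s+2}=0$. The first
component of $h_0$ then gives $w_{s+3}=0$. Consequently
$$
h_{s-i}=(0,0,\gamma_i(y)^{(s-i)}),\qquad 0\le i\le s.
$$
Twisting preserves linear dependence and independence. So these vectors
are multiples of $h_s$ if and only if $y$ satisfies \eqref{eq:rank}. Thus
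$y\in X$.

Conversely, let $y\in X$ and $\sigma\in S'$, and put
$w=(y,0,\dots,0)+\sigma$. The same formulas show that the span of
\eqref{eq:basis} is stable under $u$ and $F$ and is a complement of $P'$.
Both constructions are polynomial in the affine chart of complements of
$P'$. They are mutually inverse on points with values in fields, so they
give an isomorphism of reduced schemes.

The stated dimensions can be read off from \eqref{eq:basis}. Conversely
they imply $J\cap(T'\oplus S)=J\cap S$, and hence $J\cap P'=J\cap S'=0$.
\end{proof}

On the successive quotients of \eqref{eq:flag}, and on $S'$, the operator
$u$ is zero and $F$ is nilpotent. We may therefore choose a basis
$b_1,\dots,b_\rho$ of $P$ such that the subspaces
$P_j=\langle b_j,\dots,b_\rho\rangle$ refine \eqref{eq:flag} and
$$
ub_j=\sum_{i>j}U_{ji}b_i,\qquad Fb_j=\sum_{i>j}A_{ji}b_i,
\qquad U_{ji},A_{ji}\in k.
$$
In each of those successive quotients, a submodule $J\in\cU$ induces
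either zero or the whole space. So the sequence $(\dim J\cap P_j)_j$ is
the same for all $J\in\cU$, and it characterizes $\cU$.

\subsection{A free module}\label{sec:free}
Put $h=\rho(N+1)$. Let $\bL^+$ be the free $k[[u]]$-module on the
following vectors, taken in this order:
$$
v_{j,a}\ \ (0\le j\le\rho,\ 0\le a<N,\text{ by increasing }a);\qquad
x_1,\dots,x_\rho;\qquad z_1,\dots,z_h;\qquad z_\infty.
$$
Let $n$ be its rank. We also denote this basis by $\be_1,\dots,\be_n$, so
that $\be_n=z_\infty$. There are $h$ vectors among the $x_j$ and the
$v_{j,a}$ with $j\ge1$. Choose a bijection $b\mapsto z(b)$ from these
onto $\{z_1,\dots,z_h\}$. For $j\ge1$ put
$r_j=ux_j-\sum_iU_{ji}x_i$, and define
\begin{align*}
Fv_{j,a}&=v_{j,a+1}+u\,z(v_{j,a})\qquad(a<N-1),\\
Fv_{j,N-1}&=r_j+u\,z(v_{j,N-1}),\\
Fx_j&=\textstyle\sum_iA_{ji}x_i+u\,z(x_j).
\end{align*}
On the remaining basis vectors let $F$ act by
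$$
v_{0,0}\mapsto\dots\mapsto v_{0,N-1}\mapsto z_1\mapsto\dots\mapsto z_h
\mapsto uz_\infty,\qquad z_\infty\mapsto z_\infty.
$$
Write $\bL^+[i]$ for the span of $\be_i,\dots,\be_n$. Then
$F\bL^+[i]\subset\bL^+[i+1]$ for $i<n$, and $F\be_n=\be_n$.

The terms $u\,z(b)$ will vanish in the quotients which interest us. Their
purpose is the next lemma, which will prevent a certain lattice from
being enlarged.

\begin{lem}\label{lem:rigid}
If $u\bL^+\subset\bM\subset\bL^+$ is a submodule with $F\bM\subset u\bM$,
then $\bM=u\bL^+$.
\end{lem}
\begin{proof}
We first check that $F:\bL^+/u\bL^+\to\bL^+/u^2\bL^+$ is injective. The
coefficient of $u\,z(b)$ in $Fx$ is the $p$-th power of the coefficient
of $b$ in $x$. So an element of the kernel involves only the $v_{0,a}$,
the $z_a$ and $z_\infty$. The images of these vectors are linearly
independent over $k$.

Suppose $\bM\ne u\bL^+$. Take the largest $i$ for which there is
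$x\in\bM\cap\bL^+[i]$ with $x\notin u\bL^+$. We have $i<n$, because
$F\be_n=\be_n$. Then $Fx=ux'$ with $x'\in\bM\cap\bL^+[i+1]$. By the
choice of $i$ we have $x'\in u\bL^+$. So $Fx\in u^2\bL^+$, which
contradicts the injectivity.
\end{proof}

Let $\bL\subset\bL^+$ be the submodule with basis
$\be_1,\dots,\be_{n-1},u\be_n$, and put $\bL[i]=\bL\cap\bL^+[i]$. We have
$F^n\bL\subset u\bL$. Let $\Quot^N(\bL)$ be the variety of quotients of
$\bL$ of length $N$. It is closed in a Grassmannian of $\bL/u^N\bL$.

\begin{prop}\label{prop:quot}
There are integers $d_1,\dots,d_n$ such that the quotients $Q$ in which
the image of $\bL[i]$ has length $d_i$ for all $i$ form an open subset
$\cV\subset\Quot^N(\bL)$, isomorphic to $X_{\mathrm{red}}\times\A^d$ for
some $d$. Moreover $u\be_n$ vanishes in every $Q\in\Quot^N(\bL)$.
\end{prop}
\begin{proof}
Let $Q$ be a quotient of length $N$. Then $F$ is nilpotent on $Q$, so
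$F^NQ=0$. Since $z_1=F^Nv_{0,0}$, the vectors $z_1,\dots,z_h$ and
$uz_\infty$ vanish in $Q$. It follows that $r_j=F^Nv_{j,0}=0$ in $Q$. So
$b_j\mapsto x_j$ defines a morphism of $F$-modules $P\to Q$.

Conversely, let $Q$ be an $F$-module with $F^NQ=0$. Take a morphism
$\alpha:P\to Q$ and arbitrary elements $q_0,\dots,q_\rho\in Q$. Then
$$
x_j\mapsto\alpha(b_j),\qquad v_{j,a}\mapsto F^aq_j,\qquad
z_a\mapsto0,\qquad uz_\infty\mapsto0
$$
defines a morphism $\bL\to Q$.

Let $\cV$ be the open set on which $P'\to Q$ is bijective. To
$Q\in\cV$ we associate $J=\ker(P\to Q)$ and the images of the $v_{j,0}$
in $Q\simeq P'$. By the above, this is an isomorphism
$\cV\simeq\cU\times(P')^{\rho+1}$. By \ref{lem:U}, it has the required
form.

It remains to describe $\cV$ by lengths. If $\be_i$ comes after $x_\rho$,
the image of $\bL[i]$ in $Q$ is always zero. If $\be_i=x_j$, it is the
image of $P_j$. The lengths of the latter images determine whether
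$P\to Q$ is surjective with kernel in $\cU$, and they are constant on
$\cV$. If $\be_i$ comes before $x_1$ and $Q\in\cV$, the image of $\bL[i]$
is $Q$.
\end{proof}

\section{Models of $(\Z/p^n\Z)_K$}\label{sec:main}

For $f\in1+p\cO_n$ we consider the semilinear operator $F=f\ph$ on
$\cO_n$. If $L$ is a lattice, we write $F^*L=f\ph^*L$ for the lattice
generated by $F(L)$. We first realize the module of \S\ref{sec:free} by a
lattice stable under such an operator. Then we absorb $f$ into the choice
of the ring $R$.

\subsection{Lattices with prescribed truncation}

\begin{prop}\label{prop:realization}
Let $\bM$ be an $F$-module which is free over $k[[u]]$ with basis
$\be_1,\dots,\be_n$, where $n\ge2$. Let $\bM[i]$ be the span of
$\be_i,\dots,\be_n$. Suppose that $F\be_i\in\bM[i+1]$ for $i<n$, and that
$F\be_n=0$ or $F\be_n=\be_n$. Let $N\ge1$. Then there are $f\in1+p\cO_n$
and a lattice $L$, stable under $F=f\ph$, with the following properties.
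\begin{itemize}
\item[a)] We have $pL\subset u^{pN}F^*L$. In particular $p$ kills
$L/u^NL$.
\item[b)] There is an isomorphism of $F$-modules
$\bM/u^N\bM\simeq L/u^NL$ which carries the image of $\bM[i]$ onto the
image of $L[i]$ for all $i$.
\item[c)] If $F\be_n=0$, then $f=1$. If $F\be_n=\be_n$, then $p^{n-1}$
belongs to $L$ and corresponds to $\be_n$.
\end{itemize}
\end{prop}
\begin{proof}
Put $r=n$ if $F\be_n=0$, and $r=n-1$ otherwise. There are four steps.

\medskip\noindent\fbox{A standard submodule of $\bM$.}
We may change $F\be_i$ by $u^N\be_{i+1}$ without affecting the statement.
So we assume that the coefficient of $\be_{i+1}$ in $F\be_i$ is nonzero
for $i<r$. Put $\bc_i=F^{i-1}\be_1$ for $i\le r$, and $\bc_n=\be_n$ if
$r=n-1$. Then $\bc_i,\dots,\bc_n$ is a basis of $\bM[i][1/u]$, and
\begin{equation}\label{eq:standard}
F\bc_i=\bc_{i+1}\ \ (i<r),\qquad F\bc_r=a\bc_n,\qquad
F\bc_n=\bc_n\ \text{ if }r=n-1.
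\end{equation}
Here $a\in k[[u]]$, and $a=0$ if $r=n$. Let $\bM_0\subset\bM$ be spanned
by the $\bc_i$. Choose $\beta\ge0$ with $u^\beta\bM\subset\bM_0$, and put
$c=p(\beta+N)$.

\medskip\noindent\fbox{Definition of $L_0$ and $f$.}
Choose integers $m_r,m_{r-1},\dots,m_1$, in this order, such that
\begin{equation}\label{eq:growth}
m_j\ge c+(n+1)p\,s_{j+1},\qquad\text{where }
s_j=\sum_{i=j}^rp^{i-1}m_i\text{ and }s_j=0\text{ for }j>r.
\end{equation}
Let $L_0$ be the $\fS_n$-module generated by
$$
\ep_i=\sum_{j=i}^rp^{j-1}u^{p^{i-1}m_j}\quad(i\le r),\qquad
\ep_n=p^{n-1}\ \text{ if }r=n-1.
$$
For $j\le r$ we have
$u^{s_{j+1}}\ep_j\in p^{j-1}u^{s_j}+p^ju^{s_{j+1}}\fS_n$. By descending
induction,
\begin{equation}\label{eq:contains}
p^{j-1}u^{s_j}\fS_n\subset L_0\qquad(1\le j\le n+1).
\end{equation}
In particular $L_0$ is a lattice.

Lift $a$ to $\tilde a\in\fS_n$, taking $\tilde a=0$ if $a=0$. Define
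$g_r,\dots,g_1\in\cO_n$ by the triangular system
\begin{equation}\label{eq:g}
u^{p^rm_r}g_r=\tilde a,\qquad
\sum_{j=i}^ru^{p^im_j}g_j=0\quad(i<r).
\end{equation}
Descending induction gives $g_j\in u^{-ps_j}\fS_n$. We put
$$
f=1+\sum_{j=1}^rp^{n-j}g_j.
$$
If $r=n$, all the $g_j$ vanish and $f=1$. In both cases $f\in1+p\cO_n$.

For $j\le r$ put $\eta_j=\sum_{j<i\le r}p^{n-i}g_i$, which lies in
$pu^{-ps_{j+1}}\fS_n$. As $p^n=0$, we have
\begin{equation}\label{eq:f}
p^{j-1}f=p^{j-1}+p^{n-1}g_j+p^{j-1}\eta_j,\qquad
p^jf^{-1}=p^j(1+\eta_j)^{-1}\in p^ju^{-nps_{j+1}}\fS_n.
\end{equation}

\medskip\noindent\fbox{The action of $F$ and $p$ on $L_0$.}
For $i\le r$, the first formula of \eqref{eq:f} gives
$$
F\ep_i=\sum_{j=i}^rp^{j-1}u^{p^im_j}
+p^{n-1}\sum_{j=i}^ru^{p^im_j}g_j
+\sum_{j=i}^rp^{j-1}u^{p^im_j}\eta_j.
$$
By \eqref{eq:growth}, the $j$-th term of the third sum lies in
$p^ju^{c+s_{j+1}}\fS_n$. By \eqref{eq:contains} it lies in $u^cL_0$. The
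term $j=i$ of the first sum also lies in $u^cL_0$, since
$p^im_i\ge p^{i-1}m_i+m_i\ge s_i+c$. The other terms of the first sum add
up to $\ep_{i+1}$ if $i<r$. The second sum is given by \eqref{eq:g}. Thus
\begin{equation}\label{eq:congr}
F\ep_i\equiv\ep_{i+1}\ \ (i<r),\qquad
F\ep_r\equiv\tilde a\ep_n\pmod{u^cL_0}.
\end{equation}
If $r=n-1$, then also $F\ep_n=\ep_n$. So $L_0$ is stable under $F$.

By \eqref{eq:growth} and the second formula of \eqref{eq:f}, the $j$-th
term of $f^{-1}p\ep_i$ lies in $p^ju^{c+ps_{j+1}}\fS_n$. By
\eqref{eq:contains}, this module is contained in $u^c\ph^*L_0$. Therefore
\begin{equation}\label{eq:p}
pL_0\subset u^cF^*L_0\subset u^cL_0.
\end{equation}
Hence $L_0/u^cL_0$ is a module over $k[u]/(u^c)$. It has length $nc$ and
is generated by the $n$ elements $\ep_i$, so it is free on them.

\medskip\noindent\fbox{Passage from $L_0$ to $L$.}
Since $p\beta+N\le c$, the rule $u^{-p\beta}\bc_i\mapsto
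u^{-p\beta}\ep_i$ defines an isomorphism of $k[[u]]$-modules
$$
\theta:u^{-p\beta}\bM_0/u^N\bM_0\longrightarrow u^{-p\beta}L_0/u^NL_0.
$$
By \eqref{eq:standard} and \eqref{eq:congr}, we have $\theta F=F\theta$
on $u^{-\beta}\bM_0/u^N\bM_0$. Indeed the error terms lie in
$u^{c-p\beta}L_0\subset u^NL_0$.

Define $L$ by $L/u^NL_0=\theta(\bM/u^N\bM_0)$. Then
$L_0\subset L\subset u^{-\beta}L_0$, the lattice $L$ is stable under $F$,
and $\theta$ induces an isomorphism $\bM/u^N\bM\simeq L/u^NL$.

An element of $\bM[i]$ is a combination of
$u^{-\beta}\bc_i,\dots,u^{-\beta}\bc_n$. So its image under $\theta$ has
a representative in $L[i]$. The images of $\bM[i]$ and of $L[i]$ modulo
$u^N$ both have length $N(n+1-i)$, and b) follows. By \eqref{eq:p},
$$
pL\subset u^{c-\beta}F^*L_0\subset u^{pN}F^*L,
$$
which is a). Assertion c) holds by construction.
\end{proof}

\begin{cor}\label{cor:height}
In the situation of \ref{prop:realization}, there is an integer $e_0$
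with the following property. For every Eisenstein polynomial $E$ of
degree $e\ge e_0$ and every lattice $L'$ with $u^NL\subset L'\subset L$,
we have $EL'\subset F^*L'$.
\end{cor}
\begin{proof}
Choose $e_0$ with $u^{e_0}L\subset u^{pN}F^*L$. Since $E\in(p,u^{e_0})$,
we get $EL'\subset u^{pN}F^*L=F^*(u^NL)\subset F^*L'$.
\end{proof}

\subsection{Choice of the ring}

\begin{lem}\label{lem:eisenstein}
Let $f\in1+p\cO_n$ and let $e_0$ be an integer. There is an Eisenstein
polynomial $E\in C[u]$, of degree $e\ge e_0$ divisible by $p-1$, such
that in $\cO_n$
$$
E=\eta\,f\,\frac{\ph(t)}{t}\qquad\text{for some }\eta\in\fS_n^*
\text{ and }t\in u^{e/(p-1)}(1+p\cO_n).
$$
\end{lem}
\begin{proof}
Let $\Gamma\subset1+p\cO_n$ be the subgroup of elements $\eta\ph(t)/t$
with $\eta\in1+p\fS_n$ and $t\in1+p\cO_n$. Then $\ph$ acts trivially on
$(1+p\cO_n)/\Gamma$. Let $\mathcal Y\subset C[u^{-1}]$ be the set of
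monic polynomials in $u^{-1}$, without constant term, whose degree is a
positive multiple of $p-1$. If we replace $y\in\mathcal Y$ by $\ph(y)$,
its degree is multiplied by $p$, while the class of $1+py$ modulo
$\Gamma$ is unchanged.

We show by induction on $j\ge1$ that some $y\in\mathcal Y$ satisfies
$$
1+py\in f\,\Gamma\,(1+p^jz)\qquad\text{for some }z\in\cO_n.
$$
For $j=1$ take $y=u^{1-p}$. Given $y$ and $z$ at step $j$, lift the polar
part of $z$ to $z_-\in u^{-1}C[u^{-1}]$. Apply a power of $\ph$ to $y$,
keeping $z$ fixed, until $\deg y>\deg z_-$. Then $y'=y-p^{j-1}z_-$
belongs to $\mathcal Y$. Modulo $p^{j+1}$ we have
$$
1+py'\equiv(1+py)(1-p^jz_-),\qquad
(1+p^jz)(1-p^jz_-)\equiv1+p^j(z-z_-).
$$
The last element lies in $1+p\fS_n\subset\Gamma$. So $y'$ works at step
$j+1$.

At step $n$ we have $1+py\in f\Gamma$. Applying $\ph$ again, we may
assume that $e=\deg y$ is at least $e_0$. Then $E=u^e(1+py)$ is an
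Eisenstein polynomial with constant term $p$. It has the required form,
because $u^e=\ph(u^{e/(p-1)})/u^{e/(p-1)}$.
\end{proof}

\begin{lem}\label{lem:twist}
With $E$ and $t$ as in \ref{lem:eisenstein}, the map
$M\mapsto L'=tM^\vee$ is a bijection from the $\mu$-lattices onto the
lattices $L'$ with $EL'\subset F^*L'\subset L'$. Moreover
$$
l_i(M)=\frac{e}{p-1}-l_{n+1-i}(L').
$$
\end{lem}
\begin{proof}
By \ref{lem:dual}, $M$ is a $\mu$-lattice if and only if
$EM^\vee\subset E\ph^*(M^\vee)\subset M^\vee$. Multiply by $t$ and use
$F^*L'=f\ph(t)\ph^*(M^\vee)=tE\ph^*(M^\vee)$. The formula for the type
also follows from \ref{lem:dual}.
\end{proof}

\subsection{Universality}

\begin{thm}\label{thm:main}
Let $X$ be a nonempty affine $k$-scheme of finite type. There are
integers $n$ and $d$, a ring $R=C[u]/(E)$ and a type $l$ with the
following properties.
\begin{itemize}
\item[a)] The models of $(\Z/p^n\Z)_K$ of type $l$ are in bijection with
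$X(k)\times k^d$. In particular one exists if and only if $X$ has a
rational point.
\item[b)] If $k$ is perfect, the models of type $l$ form an open
subscheme of $\sM_n(R)$, isomorphic to $(X\times\A^d)^{\mathrm{perf}}$.
\end{itemize}
\end{thm}
\begin{proof}
Replacing $X$ by $X\times\A^1$, we may assume that $\dim X>0$. Take $N$,
$n$ and $\bL\subset\bL^+$ as in \S\ref{sec:modules}. Apply
\ref{prop:realization} to $\bL^+$, with $N+1$ in place of $N$. This gives
$f$ and a lattice $L^+$. Let $L\subset L^+$ be the sublattice of colength
one which corresponds to $\bL$. It is stable under $F$, and
\begin{equation}\label{eq:L}
L/u^NL\simeq\bL/u^N\bL,\qquad L^+=L+p^{n-1}\fS_n,\qquad
p^{n-1}\notin L,\qquad F^nL\subset uL.
\end{equation}
The isomorphism respects the filtrations. Choose $e_0$ for $L^+$ by
\ref{cor:height}, and then $E$ and $t$ by \ref{lem:eisenstein}.

\medskip\noindent\fbox{Every $F$-stable lattice $L'$ is contained in $L^+$.}
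Otherwise the module $(L'+L^+)/L^+$, which has finite length, contains a
minimal nonzero $F$-stable submodule $D$. The submodule $uD$ is
$F$-stable and is not equal to $D$. So $uD=0$. Let $\widetilde D$ be the
inverse image of $D$ in $\cO_n$, and put $M=u\widetilde D$. Then
$$
uL^+\subsetneq M\subset L^+,\qquad
FM\subset u^p\widetilde D\subset uM.
$$
As $L^+/u^2L^+\simeq\bL^+/u^2\bL^+$, this contradicts \ref{lem:rigid}.

\medskip\noindent\fbox{Either $L'\subset L$ or $p^{n-1}\in L'$, and not both.}
Suppose $L'\not\subset L$. By \eqref{eq:L}, $L'$ contains an element
$x+ap^{n-1}$ with $x\in L$ and $a\in\fS_n^*$. So it contains
$F^jx+\ph^j(a)p^{n-1}$ for all $j$. The elements $F^jx$ tend to zero
$u$-adically, so they lie in $L'$ for large $j$. Hence $p^{n-1}\in L'$.
The two cases exclude each other because $p^{n-1}\notin L$. In other
words, an $F$-stable lattice $L'$ is contained in $L$ if and only if
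$l_n(L')\ge1$.

\medskip\noindent\fbox{Proof of a).}
Let $d_1,\dots,d_n$ be as in \ref{prop:quot}. Then $d_1=N$ and $d_n=0$.
With $d_{n+1}=0$, put
$$
l'_i=l_i(L)+d_i-d_{i+1},\qquad l_i=\frac{e}{p-1}-l'_{n+1-i}.
$$
We have $l'_i\ge l_n(L)\ge1$, so $l_i<e/(p-1)$ for all $i$. By Cartier
duality, \ref{prop:lattices} and \ref{lem:twist}, the models of type $l$
correspond to the $F$-stable lattices $L'$ of type $l'$ with
$EL'\subset F^*L'$.

Any $F$-stable lattice $L'$ of type $l'$ is contained in $L$, by the
previous step. It has colength $N$ in $L$ by \eqref{eq:length}. So it
contains $u^NL\supset u^{N+1}L^+$, and the condition $EL'\subset F^*L'$
is automatic by \ref{cor:height}. By \eqref{eq:length} and \eqref{eq:L},
the map $L'\mapsto L/L'$ identifies these lattices with $\cV(k)$. By
\ref{prop:quot}, this set is $X(k)\times k^d$.

\medskip\noindent\fbox{Proof of b).}
The arguments above apply, with the same $f$, $E$ and $t$, after
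extension of scalars to any perfect field containing $k$. The conditions
$L'\subset L$ and $p^{n-1}\in L'$ are closed on $\sM_n(R)$, since each
amounts to an inclusion between $M$ and a fixed lattice. Indeed the first
reads $M\supset M_0$, where $M_0=tL^\vee$. The second reads
$p^{n-1}t^{-1}M\subset\fS_n$, and we may intersect this condition with
$M\subset\fS_n$. The two conditions are complementary, so they are also
open.

Consequently the locus $\sM'$ where $L'$ is a sublattice of $L$ of
colength $N$ is open and closed in $\sM_n(R)$. On $\sM'$ we have
$M_0\subset M\subset u^{-N}M_0$. The residue pairing, applied to
$(t^{-1}x,y)$, makes $u^{-N}M_0/M_0$ the dual of the $k$-vector space
$L/u^NL$. The map $M\mapsto L'$ is passage to the orthogonal subspace,
which is an isomorphism of Grassmannians. By \S\ref{sec:moduli},
\ref{lem:twist} and \ref{cor:height}, it identifies $\sM'$ with
$\Quot^N(\bL)^{\mathrm{perf}}$. The models of type $l$ form the open
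subscheme $\cV^{\mathrm{perf}}\simeq(X\times\A^d)^{\mathrm{perf}}$.
\end{proof}

\begin{cor}\label{cor:murphy}
Let $k$ be perfect.
\begin{itemize}
\item[a)] Let $x$ be a point of a $k$-scheme $X$ of finite type. Then
some $\sM_n(R)$ has an open subscheme isomorphic to the perfection of a
neighborhood of $(x,0)$ in $X\times\A^d$, for some $d$.
\item[b)] Let $X$ be an integral $k$-variety. Then some irreducible
component of some $\sM_n(R)$ is birational to
$(X\times\A^d)^{\mathrm{perf}}$, for some $d$. In particular there are
components which are not dominated by the perfection of any rational
variety.
\item[c)] Let $k=\F_q$ and let $X$ be a nonempty affine $k$-scheme of
finite type. There are $R$, $n$, $l$ and $d$ such that, over the
unramified extension of $R$ of any degree $m$, the group algebra of
$\Z/p^n\Z$ has exactly $q^{md}\,\#X(\F_{q^m})$ Hopf orders of type $l$.
\end{itemize}
\end{cor}
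\begin{proof}
For a) and b), apply \ref{thm:main} to an affine open subset of $X$. The
closure of an irreducible open subset is an irreducible component. For
the last assertion of b), take for $X$ a curve of positive genus. For c),
count points in \ref{thm:main}~b). Isomorphic Hopf orders are equal,
since every automorphism of $\Z/p^n\Z$ is multiplication by an integer.
\end{proof}

\section{Undecidability of the existence of a model}\label{sec:undec}

In this section $k=\F_p(\tau)$. We take for $C$ the completion of
$\Z[\tau]_{(p)}$, with $\ph(\tau)=\tau^p$. No algorithm decides whether a
finite system of polynomial equations with coefficients in $\F_p[\tau]$
has a solution in $k$. This was proved by Pheidas (\cite{Ph}) for odd $p$
and by Videla (\cite{Vi}) for $p=2$.

\begin{thm}\label{thm:undec}
No algorithm decides, given an Eisenstein polynomial
$E\in\Z[\tau]_{(p)}[u]$ and a sequence $l=(l_1,\dots,l_n)$, whether
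$(\Z/p^n\Z)_K$ has a model of type $l$ over $C[u]/(E)$.
\end{thm}
\begin{proof}
Let $X$ be the affine $k$-scheme defined by a given system. A Gr\"obner
basis tells us whether $X$ is the empty scheme. If it is not, then by
\ref{thm:main}~a) it suffices to show that $E$ and $l$ can be computed
from the system.

The spaces $V_0$ and $V$ of \ref{lem:equations}, the module $P$ with its
basis, and the integers $d_i$ are obtained by Gr\"obner bases and linear
algebra over $k$. No $p$-th root is ever taken.

The matrix of $F$ on $\bL^+$ has entries in $k[u]$. So in the proof of
\ref{prop:realization} the element $a$ is a polynomial. For $\beta$ we
can take the $u$-adic valuation of $\det(\bc_1,\dots,\bc_n)$. Then $f$ is
an explicit Laurent polynomial over the computable ring
$C/p^nC=\Z[\tau]_{(p)}/(p^n)$. The lattices $L^+$ and $L$ have explicit
Laurent polynomial generators, and they lie between $u^{s_1+1}\fS_n$ and
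$u^{-\beta}\fS_n$. Their types and a value of $e_0$ are therefore
computable.

The Laurent polynomials congruent to $1$ modulo $p$ form a subgroup of
$1+p\cO_n$. The proof of \ref{lem:eisenstein} can be carried out inside
this subgroup, and it has $n$ explicit steps. It yields $E$, with
coefficients in $\Z[\tau]_{(p)}$. The type $l$ is then given by the
formula in the proof of \ref{thm:main}.
\end{proof}

\section{Highly ramified rings and extension of torsors}\label{sec:torsors}

We now suppose that $k$ is perfect, and we do not allow ourselves to
choose $R$. For a model $G_0$ of $(\Z/p^n\Z)_K$, let
$\sM_n(R,G_0)\subset\sM_n(R)$ be the closed subscheme of the models $G$
which receive a model map $G_0\to G$.

\begin{thm}\label{thm:allR}
Let $X$ be a nonempty affine $k$-scheme of finite type. There are $n$,
$d$, $e_0$ and a type $l$ with the following property. Over every $R$
with $e\ge e_0$ there is a model $G_0$ of $(\Z/p^n\Z)_K$ such that the
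models of type $l$ in $\sM_n(R,G_0)$ form an open subscheme isomorphic to
$(X\times\A^d)^{\mathrm{perf}}$.
\end{thm}
\begin{proof}
Again we may assume $\dim X>0$. Put $\bM=\bL^+/k[[u]]z_\infty$, and let
$n$ now denote the rank of $\bM$. The matrix of $F$ on $\bM$ is strictly
triangular. Since $\bM=\bL/k[[u]]uz_\infty$, the last assertion of
\ref{prop:quot} gives $\Quot^N(\bM)=\Quot^N(\bL)$.

Apply \ref{prop:realization} to $\bM$. We obtain a lattice $L$, and
$f=1$. Choose $e_0$ by \ref{cor:height}. If $e\ge e_0$, then $L$ is a
$\mu$-lattice, and so is every $\ph$-stable sublattice of colength $N$.
Let $G_0$ be the Cartier dual of the model of $\mu_{p^n,K}$ with lattice
$L$. By \ref{prop:lattices}, $\sM_n(R,G_0)$ consists of the
$\mu$-lattices contained in $L$. Its open and closed part of colength $N$
is $\Quot^N(\bM)^{\mathrm{perf}}$. By \eqref{eq:length}, the open subset
$\cV^{\mathrm{perf}}$ is the locus of type $l_i=l_i(L)+d_i-d_{i+1}$.
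\end{proof}

The condition which defines $\sM_n(R,G_0)$ has a meaning in terms of
degeneration of covers.

\begin{cor}
In the situation of \ref{thm:allR}, there are a smooth affine $R$-scheme
$B$ and a $\Z/p^n\Z$-torsor over $B_K$ with the following property. The
torsor extends to a $G$-torsor over $B$ if and only if $G$ belongs to
$\sM_n(R,G_0)$. So the models of type $l$ to which it extends are
parametrized by $X(k)\times k^d$.
\end{cor}
\begin{proof}
Embed $G_0$ in $\mathcal G=\mathrm{GL}_{p^n,R}$ by the regular
representation. The quotient $B=\mathcal G/G_0$ is smooth and affine. We
take the torsor $\mathcal G_K\to B_K$. If there is a model map
$G_0\to G$, we may normalize it to be the identity over $K$. Pushing
$\mathcal G\to B$ forward along it gives an extension.

Conversely let $\mathcal T\to B$ be a $G$-torsor with generic fiber
$\mathcal G_K$. Since $\mathcal G$ is normal and $\mathcal T$ is finite
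over $B$, the identity of $\mathcal G_K$ extends to a $B$-morphism
$\mathcal G\to\mathcal T$. The composite
$$
\mathcal G\times G_0=\mathcal G\times_B\mathcal G\longrightarrow
\mathcal T\times_B\mathcal T=\mathcal T\times G\longrightarrow G,
$$
restricted to $\{1\}\times G_0$, is the identity over $K$. It is
therefore a model map.
\end{proof}

\end{document}
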